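\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\FT}{\mathcal F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Aliasing thresholds and minimax rates for decompounding on compact groups and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compound Poisson process on a compact connected Lie group, or on a compact symmetric space, is sampled at equispaced times. The expected number of jumps per sampling interval at which the jump density ceases to be identifiable is determined: it is $\pi$ on every non-abelian group and $4$ on every torus. Below the threshold, the minimax rate of estimation over Sobolev balls is found for every smoothness $s>0$, without assuming inverse invariance. On symmetric spaces this closes a gap left open by Kennerland. His lower bound, which depends only on the rank, is shown to be the exact rate if and only if $s$ exceeds an explicit critical value, and the exact slower rates at and below that value are identified.
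\end{abstract}

\section{Introduction}

Consider a compact connected Lie group $G$ of positive dimension, independent $G$-valued random variables $Y_1,Y_2,\dots$ sharing a density $f$ and, independent of them, a Poisson process $(\Pi_t)_{t\ge0}$ of rate $\lambda>0$. The ordered product
\begin{equation}\label{eqX}
X_t=Y_1Y_2\cdots Y_{\Pi_t},\qquad t\ge0,
\end{equation}
which equals the identity until the first jump, is a compound Poisson process on $G$. When $M=G/K$ is a symmetric space and $f$ is $K$-bi-invariant, $(X_tK)_{t\ge0}$ is the corresponding process on $M$.

Such processes model multiple scattering. A wave crossing a random medium is rotated at each of a random number of scatterers, and $f$ describes a single scattering event. The events themselves are hidden. One records the process only at times $\Delta,2\Delta,\dots,n\Delta$, with $\Delta>0$ fixed, and the recovery of $f$ from these data is known as decompounding. An important parameter is $\vartheta:=\lambda\Delta$, the expected number of jumps between two observations.

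Two questions about this problem have been left open. Said, Lageman, Le Bihan and Manton \cite{SLLM}, who introduced it, note that its solution requires inverting the matrix exponential. They set the general case aside by assuming that $f$ is inverse invariant, i.e.\ $f(x)=f(x^{-1})$, so that all the matrices involved are Hermitian. The first question is what can be done without this hypothesis. The second is posed by Kennerland \cite{K}. On a symmetric space of dimension $d$ and rank $r$, and for $f$ of Sobolev smoothness $s$, he obtains an estimator with mean integrated squared error of order $n^{-2s/(2s+d)}$ and a minimax lower bound of order $n^{-2s/(2s+r)}$. He asks whether the latter is exact when $r<d$, and for an estimator attaining the minimax rate.

We answer both questions. Without symmetry assumptions, the jump density is identifiable if and only if
\[
\vartheta\le\pi\quad\text{when $G$ is non-abelian},\qquad\qquad \vartheta<4\quad\text{when $G$ is a torus},
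\]
and below these thresholds the minimax rate is $n^{-2s/(2s+\dim G)}$. On an irreducible symmetric space of compact type, in the setting of \cite{K}, the minimax rate is
\begin{equation}\label{eqIntroRate}
n^{-\frac{2s}{2s+r}}\ \text{ if } s>\tfrac d2-r,\qquad
\Big(\frac{\sqrt{\log n}}{n}\Big)^{\frac{2s}{2s+r}}\ \text{ if } s=\tfrac d2-r,\qquad
n^{-\frac{4s}{2s+d}}\ \text{ if } s<\tfrac d2-r .
\end{equation}
Theorem \ref{ThmRates} gives the rate on every compact symmetric space. Hence the upper bound in \cite{K} is never sharp when $r<d$, and the lower bound is sharp only for sufficiently smooth densities. For instance, on the sphere $S^{10}$ with $s=1$ the known bounds are $n^{-1/6}$ and $n^{-2/3}$, whilst the true rate is $n^{-1/3}$.

The proofs separate the nonlinearity from the geometry. Below the threshold the exponential map has a Lipschitz inverse in $L^2$, uniformly over all frequencies, so it suffices to estimate the absolutely continuous part of the law of an increment. On a symmetric space, the variance of a projection estimator of that part is controlled by its integral over a maximal flat torus. A rough density can make this integral large by concentrating near the singular $K$-orbits. This produces the last two regimes in \eqref{eqIntroRate}, and matching lower bounds show that no estimator avoids them.

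On the real line, decompounding goes back to Buchmann and Gr\"ubel \cite{BG}. Van Es, Gugushvili and Spreij \cite{EGS} estimate the jump density through the distinguished logarithm of the characteristic function. Coca \cite{C} obtains efficient estimators of the jump distribution, using that the law of an increment has a convolution inverse of finite total variation; that property also enters our Lemma \ref{LemMatrix}. On a compact group the frequencies form a discrete set, so continuity no longer selects a branch of the logarithm and different jump densities may be aliased. Nickl and S\"ohl \cite{NS} meet this on the circle. They work under $\vartheta<\pi$ and point out that the positive and negative parts of a sine wave are aliased at a larger intensity. Our result for tori shows that this example is extremal. The injectivity of the exponential on elements of norm less than $\pi$ is classical (cf.\ Hille \cite{Hi}). So is the existence of continua of real matrix logarithms (Culver \cite{Cu}, and Cuthbert \cite{Ct} for Markov chains), which we use to show that $\pi$ cannot be improved, even for smooth positive densities.

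Projection estimators of densities on closed manifolds were studied by Hendriks \cite{He}, and linear deconvolution on compact Lie groups by Koo and Kim \cite{KK}. For directly observed invariant distributions, Tahmasebi and Jegelka \cite{TJ} give upper bounds in terms of the dimension of the orbit space, in line with the first regime in \eqref{eqIntroRate}. For decompounding, \cite{SLLM} proves consistency, and the bounds of \cite{K} quoted above are, to our knowledge, the best available. The latter paper also discusses relaxing inverse invariance on symmetric spaces, where the Fourier coefficients are scalars.

Section \ref{SecMain} fixes the notation, constructs the estimator and states the results. Section \ref{SecProofs} contains the auxiliary lemmas, followed by the proofs of the theorems.

\section{Main results}\label{SecMain}

\subsection{Definitions and notation}\label{SecDef}

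The group $G$ carries a bi-invariant metric and its Haar probability measure, and $\norm{\cdot}_p$ is the norm of $L^p(G)$. The increments $Z_k:=X_{(k-1)\Delta}^{-1}X_{k\Delta}$ are independent. Setting $\nu:=\vartheta f$ and writing $\delta$ for the unit mass at the identity, their common law is
\begin{equation}\label{eqLaw}
P_\nu=e^{-\vartheta}\delta+p_\nu,\qquad p_\nu:=e^{-\vartheta}q_\nu,\qquad q_\nu:=\sum_{k\ge1}\frac{\nu^{*k}}{k!}.
\end{equation}
For an irreducible unitary representation $\tau$ of dimension $d_\tau$ let $\FT g(\tau):=\int\tau(x)g(x)\,dx$, and let $\kappa_\tau\ge0$ be the associated eigenvalue of minus the Laplacian. Then
\begin{equation}\label{eqLK}
\FT q_\nu(\tau)=e^{\FT\nu(\tau)}-I,\qquad \norm{\FT\nu(\tau)}_\op\le\vartheta .
\end{equation}
The Sobolev norms are $\norm g_{H^s}^2:=\sum_\tau(1+\kappa_\tau)^sd_\tau\norm{\FT g(\tau)}_\HS^2$, where $\norm\cdot_\HS$ is the Hilbert--Schmidt norm. For $s=0$ this is $\norm g_2^2$.

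We consider two models. In the \emph{group model}, $f$ is any density in $L^2(G)$ and $X_\Delta,\dots,X_{n\Delta}$ are observed. There we let $K$ be the trivial subgroup and put $M:=G$ and $d:=r:=\dim G$.

In the \emph{spherical model}, $K$ is an open subgroup of the fixed group of an isometric involutive automorphism of $G$, and $M:=G/K$ has dimension $d\ge1$ and rank $r$. The density $f\in L^2(G)$ is $K$-bi-invariant and only the points $X_{k\Delta}K$ are observed. Two consecutive observations determine the double coset $KZ_kK$. Since $K$ is a null set and $p_\nu$ is bi-invariant, the law of the data and $P_\nu$ determine each other. On a torus the group model is a spherical model, the involution being inversion. Each of the two models has an \emph{inverse invariant submodel}.

We refer to \cite{H1,H2} for the following facts about symmetric spaces. Bi-invariant functions on $G$ are identified with $K$-invariant functions on $M$. The spherical functions $\phi$ are eigenfunctions of the Laplacian, satisfy $|\phi|\le1$, and are permuted by complex conjugation. With $d_\phi:=\norm\phi_2^{-2}$, the functions $d_\phi^{1/2}\phi$ are an orthonormal basis of the bi-invariant part of $L^2(G)$, and $g\mapsto g(\phi):=\int g\phi$ turns convolution of bi-invariant functions into multiplication. Locally, $M$ is a product
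\begin{equation}\label{eqDeRham}
\R^z\times(S^2)^\ell\times M',
\end{equation}
where $M'$ is the product of the irreducible factors of dimension at least three. Denoting its dimension and rank by $d'$ and $r'$, we define the critical smoothness
\[
s_*:=d'/2-r'.
\]
Thus $s_*=0$ if $M'$ is a point, and $s_*=d/2-r$ if $M$ is irreducible of compact type. In the group model we set $s_*:=0$.

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend only on the model and on parameters declared fixed.

\subsection{Assumptions and estimators}

In the spherical model, let $\mathcal A$ be the set of real-valued finite linear combinations $h$ of spherical functions such that $h(\phi)\in2\pi i\Z$ for every $\phi$. With $\inf\emptyset=\infty$, we define the \emph{aliasing threshold} by
\[
\vartheta_*:=\begin{cases}
\pi&\text{in the group model with $G$ non-abelian},\\
\frac12\inf\{\norm h_1:h\in\mathcal A,\ h\ne0\}&\text{in the spherical model, including tori},\\
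\infty&\text{in the inverse invariant submodels.}
\end{cases}
\]

\noindent\textbf{Assumption.} For fixed $s>0$, $L>1$ and $0<\lambda_-\le\lambda_+<\infty$, the parameter $(\lambda,f)$ lies in
\[
\Theta:=[\lambda_-,\lambda_+]\times\{f\text{ a density of the model}:\norm f_{H^s}\le L\}.
\]

The case $\lambda_-=\lambda_+$ is that of known intensity, considered in \cite{SLLM}.

Let $V_N$ be the real linear span of the eigenfunctions of minus the Laplacian that are $K$-bi-invariant and have eigenvalue at most $N^2$. Let $S_N$ be the orthogonal projection onto $V_N$, and $(\psi_l)$ an orthonormal basis of it. We discard the increments without jumps and estimate $p_\nu$ by
\[
\tilde p_N:=\sum_l\Big(\frac1n\sum_{k=1}^n\psi_l(Z_k)\mathbf 1_{\{Z_k\notin K\}}\Big)\psi_l .
\]
This depends on the increments only through their double cosets. Lemma \ref{LemVar} bounds its integrated variance by a multiple of $v(N)/n$, where
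\begin{equation}\label{eqv}
v(N):=\begin{cases}
N^r&\text{if }s>s_*,\\
N^r(\log N)^{(\ell+1)/2}&\text{if }s=s_*,\\
N^{r+s_*-s}(\log N)^{\ell/2}&\text{if }s<s_*.
\end{cases}
\end{equation}
We therefore take $N=N_n\ge2$ to be a power of two with $N^{2s}v(N)\asymp n$.

It remains to invert the exponential. Fix a sequence that is dense in $\Theta$ for the topology of $\R\times L^2(G)$, and let $(\hat\lambda_n,\hat f_n)$ be its first element such that $\hat\nu_n:=\hat\lambda_n\Delta\hat f_n$ satisfies
\begin{equation}\label{eqEst}
\norm{p_{\hat\nu_n}-\tilde p_{N_n}}_2\le\inf_{(\lambda,f)\in\Theta}\norm{p_{\lambda\Delta f}-\tilde p_{N_n}}_2+n^{-1}.
\end{equation}
Such an element exists because the series \eqref{eqLaw} depends continuously on $\nu$ in $L^2$. The estimator $\hat f_n$ is measurable and is itself a density of the model.

\subsection{Identifiability and minimax theorems}

\subsubsection{The aliasing threshold}

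The atom of $P_\nu$ reveals $\vartheta$, so only $f$ is in question. We call a model \emph{identifiable at $\vartheta$} if $f\mapsto P_{\vartheta f}$ is injective on its densities.

\begin{thm}\label{ThmId}
Each of the models above is identifiable at every $\vartheta<\vartheta_*$. At every $\vartheta>\vartheta_*$ it contains two distinct, smooth, strictly positive densities with the same $P_{\vartheta f}$. Moreover:
\begin{enumerate}
\item[(a)] The group model on a non-abelian $G$ is identifiable at $\vartheta=\pi$. At every $\vartheta>\pi$ it contains a non-constant curve of smooth positive densities along which $P_{\vartheta f}$ is constant.
\item[(b)] In the spherical model $\vartheta_*\ge\pi$, and $\vartheta_*=\infty$ if and only if all spherical functions are real.
\item[(c)] On a torus of any dimension $\vartheta_*=4$, and the model is not identifiable at $\vartheta=4$.
\end{enumerate}
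\end{thm}

Thus inverse invariance cannot be dropped from \cite{SLLM} at all intensities. On $SO(3)$ it can be dropped precisely when at most $\pi$ jumps are expected per observation. On the spheres $S^d$, $d\ge2$, the spherical functions are real and no restriction is needed.

\subsubsection{Rates of convergence}

\begin{thm}\label{ThmRates}
Define
\[
\rho_n:=\begin{cases}
n^{-2s/(2s+r)}&\text{if }s>s_*,\\[2pt]
\big((\log n)^{(\ell+1)/2}/n\big)^{2s/(2s+r)}&\text{if }s=s_*,\\[2pt]
\big((\log n)^{\ell/2}/n\big)^{2s/(s+s_*+r)}&\text{if }s<s_*.
\end{cases}
\]
In each of the models above, the following hold as $n\to\infty$.
\begin{enumerate}
\item[(a)] If $\lambda_+\Delta<\vartheta_*$, then $\sup_{\Theta}\E\norm{\hat f_n-f}_2^2\lesssim\rho_n$.
\item[(b)] Every estimator $\bar f_n$ satisfies $\sup_{\Theta}\E\norm{\bar f_n-f}_2^2\gtrsim\rho_n$. This remains true if $\lambda$ is known, $f$ is inverse invariant and the entire path $(X_t)_{0\le t\le n\Delta}$ is observed.
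\end{enumerate}
\end{thm}

If $\lambda_+\Delta>\vartheta_*$ and $L$ is large, Theorem \ref{ThmId} rules out uniformly consistent estimation. Even then only finitely many Fourier coefficients are lost.

\begin{prop}\label{PropHigh}
For any $\lambda_+<\infty$ there is $N_0$, depending only on $s$, $L$ and $\lambda_+\Delta$, such that
\[
\sup_\Theta\E\norm{(I-S_{N_0})(\hat f_n-f)}_2^2\lesssim\rho_n .
\]
\end{prop}

\subsubsection{Discussion of Theorem \ref{ThmRates}}

The setting of \cite{K} is the inverse invariant spherical submodel. There $\vartheta_*=\infty$, so Theorem \ref{ThmRates} gives the minimax rate at every intensity and on every compact symmetric space. The lower bound $n^{-2s/(2s+r)}$ is of the right order exactly when $s>s_*$. For irreducible $M$ of dimension at least three we have $\ell=0$ and $s_*+r=d/2$, which yields \eqref{eqIntroRate}; in dimension two $s_*=0$ and only the first regime occurs.

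Part (b) shows that, below the threshold, discrete sampling costs at most a constant factor. The slower regimes come from the geometry of the orbits and not from the inverse problem. We have not addressed adaptation to $s$, the computational cost of \eqref{eqEst}, the rate when $\lambda_+\Delta=\vartheta_*$, or rates under the additional Brownian noise allowed in \cite{SLLM}.

\section{Proofs}\label{SecProofs}

Section \ref{SecStab} inverts the exponential and Section \ref{SecVar} bounds the variance of $\tilde p_N$. Theorem \ref{ThmId} is proved in Section \ref{SecProofId}, the upper bounds in Section \ref{SecProofUpper}, and the lower bound in Section \ref{SecProofLower}.

\subsection{Stability of the logarithm}\label{SecStab}

Throughout, $\beta(\zeta):=(e^\zeta-1)/\zeta$. This entire function vanishes only at the non-zero multiples of $2\pi i$. The first lemma rests on a form of Duhamel's formula, and its point is that the constant does not depend on the size of the matrices.

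\begin{lem}\label{LemMatrix}
Let $A,A'$ be square matrices with operator norms at most $\vartheta_0$. Suppose that $\norm A_\op+\norm{A'}_\op\le\gamma<2\pi$, or that both are Hermitian. Then
\[
\norm{A-A'}_\HS\le C\norm{e^A-e^{A'}}_\HS ,
\]
where $C$ depends only on $\vartheta_0$ and, in the first case, on $\gamma$.
\end{lem}

\begin{proof}
Let $\mathcal LY:=AY-YA'$. Left and right multiplications commute, so $e^{\mathcal L}Y=e^AYe^{-A'}$. Taking $Y=I$,
\[
(e^A-e^{A'})e^{-A'}=(e^{\mathcal L}-1)I=\beta(\mathcal L)(A-A').
\]
Since $\norm{e^{-A'}}_\op\le e^{\vartheta_0}$, it suffices to bound $\beta(\mathcal L)^{-1}$ for the Hilbert--Schmidt norm. In the first case $\norm{\mathcal L}\le\gamma$, and the power series of $1/\beta$ has radius of convergence $2\pi$. In the second, $\mathcal L$ is self-adjoint with spectrum in $[-2\vartheta_0,2\vartheta_0]$, where $\beta$ is positive.
\end{proof}

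\begin{lem}\label{LemStab}
Fix $\vartheta_0,B<\infty$. Let $\nu,\nu'$ be positive multiples of densities of the model, with masses $\vartheta,\vartheta'\le\vartheta_0$ and $L^2$ norms at most $B$. Then
\begin{equation}\label{eqMass}
|\vartheta-\vartheta'|+\norm{q_\nu-q_{\nu'}}_2\lesssim\norm{p_\nu-p_{\nu'}}_2 .
\end{equation}
If $\vartheta_0<\vartheta_*$, then also $\norm{\nu-\nu'}_2\lesssim\norm{p_\nu-p_{\nu'}}_2$.
\end{lem}

\begin{proof}
As $\int p_\nu=1-e^{-\vartheta}$, we have $|e^{-\vartheta}-e^{-\vartheta'}|\le\norm{p_\nu-p_{\nu'}}_2$. Young's inequality gives $\norm{p_\nu}_2\le B$. Hence \eqref{eqMass} follows from
\[
q_\nu-q_{\nu'}=e^{\vartheta'}(p_\nu-p_{\nu'})+(e^\vartheta-e^{\vartheta'})p_\nu .
\]
It remains to bound $\norm{\nu-\nu'}_2$ by a multiple of $D:=\norm{q_\nu-q_{\nu'}}_2$. In the non-abelian group model and in the inverse invariant submodels, apply Lemma \ref{LemMatrix} to $\FT\nu(\tau)$ and $\FT\nu'(\tau)$ for each $\tau$. In the former take $\gamma=2\vartheta_0$; in the latter the matrices are Hermitian. Then use \eqref{eqLK} and sum over $\tau$.

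In the spherical model put $a_\phi:=\nu(\phi)-\nu'(\phi)$. Let $k_\phi$ be the integer nearest to $\operatorname{Im}a_\phi/(2\pi)$, ties being broken towards zero. Then $k_{\bar\phi}=-k_\phi$, and by Parseval's identity only finitely many $k_\phi$ are non-zero. So $h:=2\pi i\sum_\phi d_\phi k_\phi\bar\phi$ is real and belongs to $\mathcal A$. The numbers $b_\phi:=a_\phi-2\pi ik_\phi$ lie in the rectangle $|\operatorname{Re}\zeta|\le2\vartheta_0$, $|\operatorname{Im}\zeta|\le\pi$, on which $\beta$ has no zeros. Therefore
\[
|q_\nu(\phi)-q_{\nu'}(\phi)|=|e^{\nu'(\phi)}|\,|e^{b_\phi}-1|\gtrsim|b_\phi| ,
\]
and so $\norm{\nu-\nu'-h}_2\le CD$. If $h=0$ we are done. Otherwise
\[
2\vartheta_*\le\norm h_1\le\norm{\nu-\nu'}_1+CD\le2\vartheta_0+CD .
\]
Thus $D\gtrsim1$, and $\norm{\nu-\nu'}_2\le2B\lesssim D$.
\end{proof}

\subsection{The variance of the projection estimator}\label{SecVar}

The next two lemmas concern the spherical model. Let $T\subset M$ be a maximal flat torus through the base point, with Haar probability measure $dH$. Let $\alpha_1,\dots,\alpha_m$, $m=d-r$, be the positive restricted roots, repeated according to multiplicity. Each defines a homomorphism $T\to\R/\pi\Z$. For $R\ge2$ put
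\[
w(H):=\prod_{j=1}^m|\sin\alpha_j(H)|,\qquad w_R(H):=\prod_{j=1}^m\big(R^{-1}+|\sin\alpha_j(H)|\big).
\]
We use two known results. The first is the integration formula \cite[Ch.~I, \S5]{H2}, to which flat factors contribute no roots: for $K$-invariant $g$,
\begin{equation}\label{eqWeyl}
\int_Mg=c_M\int_Tg\,w\,dH .
\end{equation}
The second is the Harnack inequality of Li and Yau \cite{LY}, which applies because $M$ has non-negative Ricci curvature. If $Q_t$ is the heat semigroup of $M$ and $g\ge0$, then
\begin{equation}\label{eqHarnack}
Q_tg(x)\le2^{d/2}e^{1/4}\,Q_{2t}g(y)\qquad\text{whenever }\operatorname{dist}(x,y)\le\sqrt t .
\end{equation}

\begin{lem}\label{LemBand}
For $R\ge2$ and $g\in V_R$,
\[
\sup_Tg^2w_R\lesssim R^r\norm g_2^2\qquad\text{and}\qquad\int_Tg^2w_R\,dH\lesssim\norm g_2^2 .
\]
\end{lem}

\begin{proof}
Fix $c_0\in(0,1]$ smaller than the injectivity radius of $T$, and let $B_H$ be the ball in $T$ with centre $H$ and radius $c_0/R$. We first show that
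\begin{equation}\label{eqBall}
\int_{B_H}w\,dH'\gtrsim R^{-r}w_R(H).
\end{equation}
Let $H'$ be uniform on $B_H$ and let $\alpha$ be a root. If $|\sin\alpha(H)|\ge2|\alpha|/R$, then $|\sin\alpha(H')|\ge\frac12|\sin\alpha(H)|$. Otherwise $R^{-1}+|\sin\alpha(H)|\lesssim R^{-1}$, while $\alpha(H')$ has a density bounded by a multiple of $R$. In both cases, for small $\eta>0$, the event
\[
|\sin\alpha(H')|<\eta\big(R^{-1}+|\sin\alpha(H)|\big)
\]
has probability at most $C\eta$. For a fixed small $\eta$, none of these $m$ events occurs with probability at least $1/2$. This proves \eqref{eqBall}.

Now put $t:=R^{-2}$ and write $g=Q_t\tilde g$ with $\tilde g\in V_R$ and $\norm{\tilde g}_2\le e\norm g_2$. The function $u:=Q_{2t}(\tilde g^2)$ is $K$-invariant and $\int u\le e^2\norm g_2^2$. By Jensen's inequality and \eqref{eqHarnack}, $g(H)^2\le Q_t(\tilde g^2)(H)\lesssim u(H')$ for all $H'\in B_H$. Together with \eqref{eqBall} this gives
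\[
g(H)^2w_R(H)\lesssim R^r\int_{B_H}uw\,dH' .
\]
The first claim follows from \eqref{eqWeyl}. For the second, integrate over $H$, exchange the integrals and use \eqref{eqWeyl} again.
\end{proof}

\begin{lem}\label{LemI}
For $R\ge2$ we have $I(R):=\int_Tw_R^{-1}\,dH\lesssim R^{2s_*}(\log R)^\ell$.
\end{lem}

\begin{proof}
Each factor $S^2$ in \eqref{eqDeRham} contributes one root to the list, orthogonal to all the others. Label the remaining ones, those of $M'$, as $\alpha_1,\dots,\alpha_{m'}$ with $m'=d'-r'$. They span a space of dimension $r'$, and any one of them can be deleted without changing the span. Indeed, a factor of rank one and dimension at least three contributes at least two proportional entries. In an irreducible root system of higher rank, every root $\alpha$ admits a root $\alpha'$ that is neither proportional nor orthogonal to it, and $\alpha$ lies in the span of $\alpha'$ and of its reflection in $\alpha^\perp$.

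Put $y_j:=(1+R|\sin\alpha_j|)^{-1}\le1$, and let $Y$ be the product of the $\ell$ functions $y_j$ coming from the factors $S^2$. Linearly independent roots are independent and uniform on $\R/\pi\Z$ under $dH$. Moreover,
\[
\int y_j\,dH\lesssim R^{-1}\log R,\qquad\int y_j^b\,dH\lesssim R^{-1}\quad\text{for fixed }b>1 .
\]
This settles the case $m'=0$. Otherwise $m'\ge2$, and for each $i\le m'$ we choose $J_i\subset\{1,\dots,m'\}\setminus\{i\}$ indexing a basis of the span. Each $j$ belongs to at most $m'-1$ of the sets $J_i$, so with $b:=m'/(m'-1)$,
\[
Y\prod_{j\le m'}y_j\le\prod_{i\le m'}\Big(Y\prod_{j\in J_i}y_j^b\Big)^{1/m'} .
\]
By H\"older's inequality the integral of the right-hand side is at most a multiple of $(R^{-1}\log R)^\ell R^{-r'}$. Multiplying by $R^m=R^{m'+\ell}$ and noting that $m'-r'=2s_*$ gives the result.
\end{proof}

\begin{lem}\label{LemVar}
In each of the models, for $N\ge2$ a power of two,
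\[
\sup_\Theta\E\norm{\tilde p_N-p_\nu}_2^2\lesssim\frac{v(N)}n+N^{-2s}.
\]
\end{lem}

\begin{proof}
Write $p:=p_\nu$. Convolution with a probability density is a contraction of $H^s$, so $\norm p_{H^s}\le\norm f_{H^s}\le L$ by \eqref{eqLaw}. As $\E\tilde p_N=S_Np$, the squared bias is at most $L^2N^{-2s}$. The integrated variance is at most $n^{-1}\int k_Np$, where
\[
k_N(x):=\sum_l\psi_l(x)^2=\sup\{g(x)^2:g\in V_N,\ \norm g_2=1\}.
\]
In the group model $V_N$ is translation invariant, so $k_N\equiv\dim V_N\lesssim N^d=v(N)$ by Weyl's law.

In the spherical model Lemma \ref{LemBand} gives $k_N\lesssim N^r/w_N$ on $T$. Hence, by \eqref{eqWeyl},
\[
\int k_Np\lesssim N^r\int_Tp\,\frac w{w_N}\,dH .
\]
Decompose $p=\sum_Rp_R+p_>$, where $R$ runs over $2,4,\dots,N$ and
\[
p_2:=S_2p,\qquad p_R:=(S_R-S_{R/2})p\ \text{ for }R\ge4,\qquad p_>:=p-S_Np .
\]
Since $w\le w_N$, the Cauchy--Schwarz inequality and Lemma \ref{LemBand} yield
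\[
\int_T|p_R|\frac w{w_N}\le\Big(\int_Tp_R^2w_R\Big)^{1/2}I(R)^{1/2}\lesssim\norm{p_R}_2\,I(R)^{1/2}.
\]
Similarly, by \eqref{eqWeyl},
\[
\int_T|p_>|\frac w{w_N}\le\Big(\int_Tp_>^2w\Big)^{1/2}I(N)^{1/2}\lesssim N^{-s}I(N)^{1/2}.
\]
As $\sum_RR^{2s}\norm{p_R}_2^2\lesssim1$, one more application of the Cauchy--Schwarz inequality, and then Lemma \ref{LemI}, show that
\[
\int k_Np\lesssim N^r\Big(\sum_RR^{-2s}I(R)\Big)^{1/2}\lesssim N^r\Big(\sum_RR^{2(s_*-s)}(\log R)^\ell\Big)^{1/2}\asymp v(N).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{ThmId}}\label{SecProofId}

Identifiability at $\vartheta<\vartheta_*$ follows from Lemma \ref{LemStab}. We treat the remaining claims model by model.

\medskip
\textit{Non-abelian groups at $\vartheta=\pi$.} We claim that $\norm{\FT f(\tau)}_\op<1$ for every density $f$ and non-trivial $\tau$. If $\norm{\FT f(\tau)\xi}=1$ for a unit vector $\xi$, then $x\mapsto\tau(x)\xi$ is constant on a set of positive measure. The stabiliser of $\xi$ is then a closed subgroup of positive measure. It is therefore open and equal to $G$, which makes $\tau$ trivial. This proves the claim. If $P_{\pi f}=P_{\pi f'}$, Lemma \ref{LemMatrix} and \eqref{eqLK} now give $\FT f(\tau)=\FT f'(\tau)$ for each non-trivial $\tau$. Both densities have mass one, so $f=f'$.

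\medskip
\textit{Non-abelian groups at $\vartheta>\pi$.} Let $\tau$ be the adjoint representation on a simple ideal of the Lie algebra of $G$. It is non-trivial, real orthogonal and irreducible over $\mathbb C$. Moving along a one-parameter subgroup on which $\tau$ is non-trivial, we find $x_0$ such that $\tau(x_0)$ has the eigenvalues $\pm i$. In a suitable real orthonormal basis $\tau(x_0)=J_0\oplus O$, where
\[
J_t:=\begin{pmatrix}0&-e^t\\ e^{-t}&0\end{pmatrix},\qquad J_t^2=-I,\qquad e^{\pi J_t}=-I\quad\text{for all }t\in\R .
\]
Put $b:=\pi/\vartheta<1$. Take a smooth conjugation invariant density $g$ concentrated near the identity. By Schur's lemma $\FT g(\tau)=cI$ with $c$ real, and we may arrange that $c>b$. Then
\[
f_0(x):=(b/c)\,g(x_0^{-1}x)+1-b/c
\]
is a smooth positive density with $\FT f_0(\tau)=b\,\tau(x_0)$. Let $D_t:=b(J_t-J_0)\oplus0$ and
\[
f_t(x):=f_0(x)+d_\tau\sum_{j,k}(D_t)_{jk}\tau_{jk}(x).
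\]
For small $|t|$ these are distinct smooth positive densities. By Schur's orthogonality relations their Fourier coefficients differ only at $\tau$, where $\vartheta\FT f_t(\tau)=\pi J_t\oplus\pi O$. The exponential of this matrix does not depend on $t$. By \eqref{eqLK}, neither does $P_{\vartheta f_t}$. This proves (a).

\medskip
\textit{The spherical model.} If $h\in\mathcal A$ and $\phi$ is real, then $h(\phi)$ is both real and imaginary, so it vanishes. In particular $\int h=0$, and $\mathcal A=\{0\}$ when all spherical functions are real. If some $\phi$ is not real, then $4\pi d_\phi\operatorname{Im}\phi$ is a non-zero element of $\mathcal A$. Every non-zero $h\in\mathcal A$ satisfies $\norm h_1\ge\max_\phi|h(\phi)|\ge2\pi$. This proves (b).

For $\vartheta>\vartheta_*$ choose a non-zero $h\in\mathcal A$ with $\norm h_1<2\vartheta$. For small $\epsilon>0$ there is a constant $c>0$ such that
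\[
\nu_\pm:=\tfrac12(h^2+\epsilon^2)^{1/2}+c\pm\tfrac12h
\]
have mass $\vartheta$. They are smooth, positive and bi-invariant, and $e^{\nu_+(\phi)}=e^{\nu_-(\phi)}$ for all $\phi$. Hence $P_{\nu_+}=P_{\nu_-}$.

\medskip
\textit{Tori.} On $(\R/2\pi\Z)^d$ the elements of $\mathcal A$ are the finite sums $h(x)=4\pi\sum_km_k\sin(k\cdot x)$, with $m_k\in\Z$ and with one $k$ taken from each pair $\pm k\ne0$. If $h\ne0$, choose $k$ of maximal length with $m_k\ne0$ and test $h$ against the square wave
\[
\operatorname{sgn}\sin(k\cdot x)=\frac4\pi\sum_{j\ge1\text{ odd}}\frac{\sin(jk\cdot x)}j .
\]
Only the term $j=1$ contributes, so $\norm h_1\ge8|m_k|\ge8$. Equality holds for $h=4\pi\sin x_1$, whence $\vartheta_*=4$. As in \cite{NS}, the positive and negative parts of this $h$ produce the same law, and both have mass $4$. This proves (c).\qed

\subsection{Proof of Theorem \ref{ThmRates}(a) and Proposition \ref{PropHigh}}\label{SecProofUpper}

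The choice of $N_n$ gives $v(N_n)/n\asymp N_n^{-2s}\asymp\rho_n$. By \eqref{eqEst},
\[
\norm{p_{\hat\nu_n}-p_\nu}_2\le2\norm{\tilde p_{N_n}-p_\nu}_2+n^{-1},
\]
so Lemma \ref{LemVar} yields
\begin{equation}\label{eqForward}
\sup_\Theta\E\norm{p_{\hat\nu_n}-p_\nu}_2^2\lesssim\rho_n .
\end{equation}
Put $\vartheta_0:=\lambda_+\Delta$ and $B:=\vartheta_0L$. The masses of $\hat\nu_n$ and $\nu$ are at least $\lambda_-\Delta>0$. Hence, for $S$ equal to the identity or to $I-S_{N_0}$,
\[
\norm{S(\hat f_n-f)}_2\lesssim\norm{S(\hat\nu_n-\nu)}_2+|\hat\lambda_n-\lambda|\Delta .
\]
If $\vartheta_0<\vartheta_*$, Lemma \ref{LemStab} and \eqref{eqForward} prove Theorem \ref{ThmRates}(a).

For general $\vartheta_0$, both $\FT\hat\nu_n(\tau)$ and $\FT\nu(\tau)$ have operator norm at most $B(1+\kappa_\tau)^{-s/2}$. This is at most $1$ when $\kappa_\tau>N_0^2$ and $N_0:=B^{1/s}$. Applying Lemma \ref{LemMatrix} with $\gamma=2$ to these $\tau$ and summing, we get
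\[
\norm{(I-S_{N_0})(\hat\nu_n-\nu)}_2\lesssim\norm{q_{\hat\nu_n}-q_\nu}_2 .
\]
Proposition \ref{PropHigh} follows from \eqref{eqMass} and \eqref{eqForward}.\qed

\subsection{Proof of Theorem \ref{ThmRates}(b)}\label{SecProofLower}

We fix $\lambda$, write $N:=N_n$, and use Assouad's method (cf.\ \cite[Ch.~2]{Ts}). For $s\le s_*$ the hypercube is built around a density with a peak on singular orbits.

We work in normal coordinates on a small ball around the base point of $M$. In accordance with \eqref{eqDeRham}, the tangent space there is an orthogonal sum of $\Ad(K)$-invariant subspaces
\[
\fp=\fp_0\oplus\fp_1\oplus\dots\oplus\fp_\ell\oplus\fp_{\ell+1},
\]
of dimensions $d_i$ and ranks $r_i$. Here $(d_0,r_0)=(z,z)$, $(d_i,r_i)=(2,1)$ for $1\le i\le\ell$, and $(d_{\ell+1},r_{\ell+1})=(d',r')$. Zero summands are omitted. In the group model the only summand is $\fp_0$, the Lie algebra of $G$, and we put $d_0=r_0=d$.

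An even, $\Ad(K)$-invariant function with compact support in the ball defines a bi-invariant and inverse invariant function on $G$. For such functions, Sobolev norms of integer order are equivalent to their Euclidean counterparts. Bounds of non-integer order then follow from the log-convexity of $t\mapsto\norm g_{H^t}$.

\medskip
\textit{Cells.} We recall polar coordinates on $\fp_i$ \cite[Ch.~I, \S5]{H2}. Each $\Ad(K)$-orbit meets the closed positive chamber of a maximal abelian subspace $\fa_i$ in one point, its radial part. Over the open chamber the radial part is a smooth map, and it carries Lebesgue measure to a constant multiple of the product of the positive roots. On $\fp_0$ the chamber is the whole space and the radial part is the identity.

The map $X\mapsto-X$ induces a linear involution $\iota$ of the chamber. Choose a closed convex cone $\mathcal C_i$ with non-empty interior, contained in the open chamber apart from its vertex. If $\iota$ is not the identity, choose it so that $\mathcal C_i\cap\iota\mathcal C_i=\{0\}$. Let $\varrho_i(X)$ be the radial part of $X$ or of $-X$, whichever lies in $\mathcal C_i$. On its domain, $\varrho_i$ is even, invariant, norm preserving and homogeneous of degree one. Away from the origin it is smooth, with derivatives of order $k$ bounded by a multiple of $|X|^{1-k}$. It carries Lebesgue measure to a density comparable to $|H|^{d_i-r_i}$ on $\mathcal C_i$. Put $\varrho:=(\varrho_i)_i$.

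Fix a small constant $a_*$ and a large constant $C_0$. A \emph{scale} is a number $8^{-k}a_*\ge C_0/N$ with $k\ge0$ an integer. For a vector of scales $a=(a_i)$, the interior of
\[
\prod_i\{H\in\mathcal C_i:a_i\le|H|\le2a_i\}
\]
contains a family of disjoint cubes of side $1/N$ whose cardinality is comparable to $N^r\prod_ia_i^{r_i}$. We call their preimages under $\varrho$ the \emph{cells of type $a$}. Cells of different types are disjoint, and a cell $j$ of type $a$ has volume
\[
\mu_j\asymp N^{-r}\prod_ia_i^{d_i-r_i}.
\]
Place a rescaled copy of a fixed smooth non-negative bump on each half of the cube, compose with $\varrho$, and take a linear combination of the two with integral zero. The two integrals are comparable, so both coefficients can be taken of order one. This gives even invariant functions $\Psi_j$, supported in the cells, with
\begin{equation}\label{eqPsi}
\int\Psi_j=0,\qquad\norm{\Psi_j}_2^2\asymp\mu_j,\qquad|D^k\Psi_j|\lesssim N^k\quad\text{for each fixed }k\ge0 .
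\end{equation}

\medskip
\textit{The base density.} We construct a set $\mathcal S$ of types, a level $b_j$ for each cell $j$ whose type is in $\mathcal S$, and an inverse invariant density $f_0$ of the model. For some constant $c_1>0$ they will satisfy
\begin{equation}\label{eqBase}
\norm{f_0}_{H^s}\le\frac{1+L}2,\qquad f_0\ge c_1b_j\text{ on cell }j,\qquad\sum_jb_j\asymp v(N),\qquad n\mu_jb_j\gtrsim1 .
\end{equation}
If $s>s_*$, take the single type with all $a_i=a_*$, and $f_0\equiv1$, $b_j=1$. There are about $N^r$ cells and $n\mu_j\asymp N^{2s}$, so \eqref{eqBase} holds.

Now let $s\le s_*$, so that $\fp_{\ell+1}\ne0$, and write $a':=a_{\ell+1}$. If $s<s_*$, let $\mathcal S'$ consist of the smallest scale, which is comparable to $1/N$. If $s=s_*$, let $\mathcal S'$ consist of the scales in $[N^{-1/2},N^{-1/4}]$. Let $\mathcal S$ be the set of types with
\[
a_0=a_*,\qquad a_1,\dots,a_\ell\ge N^{-1/4},\qquad a'\in\mathcal S'.
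\]
Then $a'$ is the smallest coordinate of each $a\in\mathcal S$. Moreover $|\mathcal S|\asymp(\log N)^\ell$ if $s<s_*$, and $|\mathcal S|\asymp(\log N)^{\ell+1}$ if $s=s_*$. Fix a smooth $\chi\ge0$ supported in $(1/2,4)$ and equal to one on $[1,2]$, and define
\[
u(X):=\sum_{a\in\mathcal S}b(a)\prod_i\chi(|X_i|/a_i),\qquad b(a):=|\mathcal S|^{-1/2}(a')^s\prod_ia_i^{-d_i/2}.
\]
The summands have disjoint supports, and $u=b(a)$ on the cells of type $a$. We give those cells the level $b_j:=b(a)$.

For $t\in\mathcal S'$ let $u_t$ be the part of the sum with $a'=t$. Each derivative costs a factor $t^{-1}$, so
\[
\norm{u_t}_{H^k}^2\lesssim t^{2s-2k}/|\mathcal S'|
\]
for integers $k\ge0$, and hence for real $k\ge0$. For $\tilde t\le t$ it follows that
\[
|\langle u_t,u_{\tilde t}\rangle_{H^s}|\le\norm{u_t}_{H^{2s}}\norm{u_{\tilde t}}_2\lesssim(\tilde t/t)^s/|\mathcal S'| .
\]
Summing over pairs of scales gives $\norm u_{H^s}\lesssim1$. Therefore $f_0:=1+c_1(u-\int u)$ is a density with the first two properties in \eqref{eqBase}, provided $c_1$ is small.

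For the last two properties, note that $d_i/2-r_i$ is zero for $1\le i\le\ell$ and equals $s_*$ for $i=\ell+1$, while $a_0$ is constant. Consequently,
\[
\sum_jb_j\asymp N^r|\mathcal S|^{-1/2}\sum_{a\in\mathcal S}(a')^{s-s_*}\asymp N^{r+s_*-s}|\mathcal S|^{1/2}\asymp v(N).
\]
Using $n\asymp N^{2s}v(N)$, we also obtain
\[
n\mu_jb_j\asymp N^{r+s+s_*}|\mathcal S|^{1/2}\cdot N^{-r}|\mathcal S|^{-1/2}(a')^{s+s_*}=(Na')^{s+s_*}\gtrsim1 .
\]

\medskip
\textit{The hypercube.} For a small constant $\eta>0$ and signs $\sigma_j\in\{-1,1\}$ put
\[
f_\sigma:=f_0+\sum_j\sigma_jt_j\Psi_j,\qquad t_j:=\eta\Big(\frac{b_j}{n\mu_j}\Big)^{1/2}.
\]
By \eqref{eqBase}, $t_j\lesssim\eta b_j$, so $f_\sigma\ge f_0/2$ when $\eta$ is small. By \eqref{eqPsi} and the disjointness of the cells,
\[
\norm{f_\sigma-f_0}_{H^s}^2\lesssim N^{2s}\sum_jt_j^2\mu_j\asymp\eta^2N^{2s}v(N)/n\asymp\eta^2 .
\]
Hence, for small $\eta$, every $f_\sigma$ is an inverse invariant density of the model with $\norm{f_\sigma}_{H^s}\le L$.

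Let $\sigma$ and $\sigma'$ differ only in coordinate $j$. Then
\[
\int\big(\sqrt{f_\sigma}-\sqrt{f_{\sigma'}}\big)^2\lesssim t_j^2\mu_j/b_j\lesssim1/n .
\]
The path on $[0,n\Delta]$ is a function of a Poisson point process with intensity $\lambda f(x)\,dt\,dx$. The Hellinger affinity of the two path laws $\mathbb P_\sigma$ and $\mathbb P_{\sigma'}$ is therefore at least
\[
\exp\Big(-\frac{n\vartheta}2\int\big(\sqrt{f_\sigma}-\sqrt{f_{\sigma'}}\big)^2\Big)\gtrsim1 .
\]
By Le Cam's inequality, $\int\min(d\mathbb P_\sigma,d\mathbb P_{\sigma'})\gtrsim1$. Writing $\norm\cdot_{(j)}$ for the $L^2$ norm on cell $j$, any estimator $\bar f_n$ thus satisfies
\[
\E_\sigma\norm{\bar f_n-f_\sigma}_{(j)}^2+\E_{\sigma'}\norm{\bar f_n-f_{\sigma'}}_{(j)}^2\ge\frac12\norm{f_\sigma-f_{\sigma'}}_{(j)}^2\int\min(d\mathbb P_\sigma,d\mathbb P_{\sigma'})\gtrsim t_j^2\mu_j .
\]
Averaging over $\sigma$ and summing over $j$, we conclude that
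\[
\max_\sigma\E_\sigma\norm{\bar f_n-f_\sigma}_2^2\gtrsim\sum_jt_j^2\mu_j\asymp\frac{v(N)}n\asymp\rho_n .
\]
This completes the proof.\qed

\end{document}
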